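\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Interpolation and matchings]{Interpolation, matchings and monomial schemes in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun and Huizenga determined the slopes of the vector bundles $E$ on $\PP^2$ for which $E\te\cI_Z$ has no cohomology, where $Z$ is a zero-dimensional monomial scheme. We give a short, elementary proof of their theorem. The bundle $E$ is the kernel of a general map between two explicit sums of line bundles, and the vanishing follows from Hall's marriage theorem and a count of monomials. The argument uses no notion of stability and gives an effective bound on the rank of $E$.
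\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle that is cohomologically orthogonal to the ideal sheaf of a finite scheme $Z\subset\PP^2$ defines an effective divisor on the Hilbert scheme of points which avoids $Z$. Coskun and Huizenga \cite{CH} found all the slopes of such bundles when $Z$ is monomial. In this paper, we deduce their theorem from Hall's marriage theorem. We first recall the statement, working over $\C$ throughout.

\begin{definition}
Let $Z\subset\PP^2$ be zero-dimensional. If all the cohomology groups of $E\te\cI_Z$ vanish, the vector bundle $E$ is said to \emph{satisfy interpolation} for $Z$.
\end{definition}

A \emph{monomial scheme} will mean a nonempty scheme $Z$ whose ideal $I\subset S=\C[x,y,z]$ is generated by monomials in $x$ and $y$, among them a power of each. Its \emph{block diagram} is the finite set
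$$D=\{(a,b)\in\Z_{\geq0}^2 : x^ay^b\notin I\},$$
and its length is $n=|D|$. Write $h_1\geq h_2\geq\cdots$ for the lengths of the rows $b=0,1,\ldots$ and $v_1\geq v_2\geq\cdots$ for the lengths of the columns $a=0,1,\ldots$. There are $v_1$ rows and $h_1$ columns. For $1\leq k\leq v_1$ and $1\leq i\leq h_1$, put
$$\mu_k=\frac{h_1+\cdots+h_k}{k}+\frac{k-3}{2},\qquad \mu_i'=\frac{v_1+\cdots+v_i}{i}+\frac{i-3}{2},$$
and let $\mu(Z)$ be the largest of these numbers.

\begin{theorem}[{\cite[Theorem 1.4]{CH}}]\label{thm-main}
A rational number $\mu$ is the slope of a vector bundle satisfying interpolation for the monomial scheme $Z$ if and only if $\mu\geq\mu(Z)$.
\end{theorem}

The difficult direction is the existence of the bundles. We construct them from the quadratic polynomial
$$g(s)=n-\mu s+\frac{s(s-3)}{2}.$$
Assume $\mu\geq\mu(Z)$ and let $r>0$ be the denominator of $\mu$. We will see in Lemma \ref{lem-diagram} that there is a largest integer $d$ with $g(d+1)\leq0$. Define integers
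$$p=r\,g(d+2)>0,\qquad q=-r\,g(d+1)\geq0$$
and bundles
\begin{equation}\label{eq-AB}
A=\OO(d-1)^p\oplus\OO(d)^{q+r},\qquad B=\OO(d)^p\oplus\OO(d+1)^q.
\end{equation}

\begin{theorem}\label{thm-kernel}
Let $\mu\geq\mu(Z)$ be rational. For every integer $N\geq(d+1)^2$, the kernel of a general map $A^N\to B^N$ is a vector bundle of rank $rN$ and slope $\mu$ that satisfies interpolation for $Z$.
\end{theorem}

\begin{example}
For $I=(x^3,x^2y,y^3)$, the rows have lengths $3,2,2$ and the columns have lengths $3,3,1$. Thus $n=7$ and $\mu(Z)=\mu_2'=\frac52$. At this slope $g(5)=-\frac12$ and $g(6)=1$, so $d=4$ and
$$A=\OO(3)^2\oplus\OO(4)^3,\qquad B=\OO(4)^2\oplus\OO(5).$$
The sheaves $A\te\cI_Z$ and $B\te\cI_Z$ each have $30$ independent sections. The theorem comes down to the invertibility of a square matrix of size $30N$.
\end{example}

Coskun and Huizenga also prove that general prioritary bundles, and general stable bundles when there are any, satisfy interpolation once the rank is sufficiently large and divisible \cite[Theorems 3.8 and 10.1(1)]{CH}. We recover this with an explicit bound.

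\begin{corollary}\label{cor-general}
Let $\mu\geq\mu(Z)$ have denominator $r$, and let $N\geq(2\mu+3)^2$ be an integer. Let $\zeta$ be the Chern character with rank $rN$, slope $\mu$ and Euler characteristic $rNn$. Prioritary sheaves of character $\zeta$ exist, and the general one is a vector bundle satisfying interpolation for $Z$. If stable (or semistable) sheaves of character $\zeta$ exist, the general one has the same property.
\end{corollary}

The proof in \cite{CH} decomposes $\cI_Z$ along Bridgeland walls. It is a simultaneous induction on complexes of ranks $1$, $0$ and $-1$, which requires their stability, six lemmas on the nesting of walls, and the G\"ottsche--Hirschowitz theorem on the cohomology of general bundles. A further argument passes from the slope $\mu(Z)$ to larger slopes. Here all slopes are treated at once and $Z$ is never decomposed. Hall's theorem reduces Theorem \ref{thm-kernel} to one inequality for the Hilbert functions of the monomial ideals $J\subset I$, and we check that inequality directly. Beyond Hall's theorem, the proof of Theorem \ref{thm-main} uses only Riemann--Roch and textbook facts about bundles on $\PP^1$ and $\PP^2$. The approach of \cite{CH} has other consequences, notably the description of the destabilizing wall of $\cI_Z$ and of the stable base loci containing $Z$, which we do not revisit.

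Several of the ideas have precedents. The closest is Huizenga's work on general points \cite[\S\S2--3]{Huizenga}. There a large general matrix of binary forms is shown to be invertible by a dimension count, starting from an inequality for subspaces that is reduced to connected sets of monomials. More generally, inequalities for subrepresentations of a quiver representation imply the nonvanishing of some determinant, by the theorems of King \cite{King}, Derksen--Weyman \cite{DW} and Schofield--Van den Bergh \cite{SV}. See \cite{AK} for an application to sheaves, and \cite{ABCH,LZ} for the link between quivers, Bridgeland walls and base loci on $\PP^2$. Proposition \ref{prop-matching} is a monomial case of this principle, which we prove from scratch. Its proof combines the classical relation between matchings and determinants \cite{Edmonds} with a cyclic grading in the spirit of covering quivers \cite{Weist}. Cook and Nagel \cite{CN} use matchings of monomials, greatest common divisors and multiplication by a linear form to study the weak Lefschetz property and syzygy bundles. Finally, the subsheaves that give our lower bound are the destabilizing subsheaves of \cite{CH}.

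After fixing notation in \S\ref{sec-prelim}, we prove the lower bound on the slope in \S\ref{sec-lower}. Section \ref{sec-matching} turns matchings into injective matrices of forms, and \S\ref{sec-hilbert} establishes the inequality that supplies the matching. The proofs are completed in \S\ref{sec-interpolate}.

\section{Preliminaries}\label{sec-prelim}

In this section, we set up notation and record the standard facts that we need.

\subsection{Block diagrams}
Fix a monomial scheme $Z$, with $I$, $D$ and $n$ as above. An element $(a,b)\in D$ is a \emph{box} of \emph{degree} $a+b$. The ideal $I$ is saturated, so $H^0(\cI_Z(e))=I_e$. In the chart $z=1$, the monomials $x^ay^b$ with $(a,b)\in D$ form a basis of $H^0(\OO_Z)$. If every box has degree at most $e$, then $S_e\to H^0(\OO_Z(e))$ is therefore onto, and
\begin{equation}\label{eq-regular}
H^1(\cI_Z(e))=H^2(\cI_Z(e))=0.
\end{equation}

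For $a,b\geq0$, let $n_{a,b}$ be the number of boxes $(a',b')$ with $a'\geq a$ and $b'\geq b$. For any $\mu$, the definitions give $g(0)=n_{0,0}$ and
\begin{equation}\label{eq-slopes}
g(k)-n_{0,k}=k(\mu_k-\mu),\qquad g(i)-n_{i,0}=i(\mu_i'-\mu)
\end{equation}
for $1\leq k\leq v_1$ and $1\leq i\leq h_1$.

\subsection{Vector bundles}\label{ss-bundles}
Let $E$ be a vector bundle of slope $\mu=c_1(E)/\rk E$, and let $W$ be a finite scheme of length $\ell\geq0$. By Riemann--Roch,
\begin{equation}\label{eq-RR}
\chi(E\te\cI_W(-k))=\chi(E\te\cI_Z)+(g(k)-\ell)\rk E.
\end{equation}

Let $F$ and $G$ be vector bundles on $\PP^2$ such that $F^*\te G$ is globally generated and $\rk F\geq\rk G+2$. Then a general map $F\to G$ is surjective. Indeed, the maps that fail to be surjective at a given point have codimension at least $3$ in $\Hom(F,G)$.

\subsection{Matchings}
Consider a finite bipartite graph with vertex classes $U$ and $V$. Hall's theorem \cite{Hall} states that if every subset $T\subset U$ has at least $|T|$ neighbors in $V$, then there is an injection $U\to V$ sending each vertex to one of its neighbors.

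\section{The lower bound on the slope}\label{sec-lower}

In this section, we obtain the necessity in Theorem \ref{thm-main} from the sign of an Euler characteristic.

\begin{proposition}\label{prop-lower}
If a vector bundle $E$ of slope $\mu$ satisfies interpolation for $Z$, then $\mu\geq\mu(Z)$.
\end{proposition}

\begin{proof}
By the symmetry between $x$ and $y$, it suffices to prove $\mu\geq\mu_k$ for $1\leq k\leq v_1$.

We first show that $H^2(E(-k))=0$. The line $L=\{x=0\}$ meets $Z$ in a scheme of length $v_1$. Since $H^1(E\te\cI_Z)=0$, the composition
$$H^0(E)\to H^0(E|_Z)\to H^0(E|_{Z\cap L})$$
is onto. It factors through $H^0(E|_L)$, so every line bundle in the splitting of $E|_L$ has degree at least $v_1-1\geq k-1$. For $j\geq-k$ we thus have $H^1(E(j)|_L)=0$, and $H^2(E(j-1))$ injects into $H^2(E(j))$. These groups vanish for large $j$, so $H^2(E(-k))=0$.

Let $W$ be the scheme defined by $(I:y^k)$, which has length $n_{0,k}$. The sheaf $E\te\cI_W(-k)$ has no $H^2$, by the previous paragraph. It has no $H^0$, because multiplication by $y^k$ embeds it in $E\te\cI_Z$. By \eqref{eq-RR} and \eqref{eq-slopes},
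\[
0\geq\chi(E\te\cI_W(-k))=k(\mu_k-\mu)\rk E.\qedhere
\]
\end{proof}

\section{Matchings and matrices of forms}\label{sec-matching}

In this section, $A=\bigoplus_i\OO(\alpha_i)$ and $B=\bigoplus_j\OO(\beta_j)$ are arbitrary finite sums of line bundles. For a homogeneous ideal $J\subset S$, write
$$J_A=\bigoplus_iJ_{\alpha_i},\qquad J_B=\bigoplus_jJ_{\beta_j}.$$
A map $A^N\to B^N$ is a matrix of forms, so it induces a linear map $J_A^{\oplus N}\to J_B^{\oplus N}$. The matrix of this linear map has many repeated entries. The point of taking $N$ large is that the repetitions can then be placed in different diagonal blocks.

\begin{proposition}\label{prop-matching}
Suppose that $\dim J_A\leq\dim J_B$ for every monomial ideal $J\subset I$. Let $d\geq0$ be an integer with $\alpha_i\leq d$ for all $i$, and let $N\geq(d+1)^2$. Then a general map $\Phi:A^N\to B^N$ induces an injection $I_A^{\oplus N}\to I_B^{\oplus N}$.
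\end{proposition}

\begin{proof}
Let $U$ be the set of pairs $(i,m)$ with $m\in I_{\alpha_i}$ a monomial, and let $V$ be the set of pairs $(j,m')$ with $m'\in I_{\beta_j}$ a monomial. Join $(i,m)$ to $(j,m')$ when $m$ divides $m'$. Given $T\subset U$, let $J\subset I$ be the ideal generated by the monomials occurring in $T$. Then $T$ has exactly $\dim J_B$ neighbors, and $|T|\leq\dim J_A\leq\dim J_B$. Hall's theorem gives an injection $\sigma:U\to V$ along edges.

Injectivity is an open condition, so it is enough to find one suitable $\Phi$. Assign to each monomial the weight
$$w(x^ay^bz^c)=a+(d+1)b\in\Z/N\Z.$$
Weights add under multiplication. Since $N\geq(d+1)^2$, a monomial of a given degree at most $d$ is determined by its weight. Index the copies of $A$ and $B$ by $\gamma\in\Z/N\Z$, and denote the standard generators of the graded free modules corresponding to $A^N$ and $B^N$ by $\mathbf e_{i,\gamma}$ and $\mathbf f_{j,\gamma}$. Set
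$$\Phi(\mathbf e_{i,\gamma})=\sum_{j}\sum_{u}t_{i,\gamma,j,u}\;u\,\mathbf f_{j,\gamma+w(u)},$$
where $u$ runs over the monomials of degree $\beta_j-\alpha_i$ and the $t_{i,\gamma,j,u}$ are independent indeterminates. For $\delta\in\Z/N\Z$ and $(i,m)\in U$, we get
$$\Phi\bigl(m\,\mathbf e_{i,\delta+w(m)}\bigr)=\sum_{\substack{(j,m')\in V\\ m\mid m'}}t_{i,\,\delta+w(m),\,j,\,m'/m}\;m'\,\mathbf f_{j,\delta+w(m')}.$$
Thus the matrix of $I_A^{\oplus N}\to I_B^{\oplus N}$ is block diagonal, with one $V\times U$ block for each $\delta$. A block has an indeterminate at each edge of the graph and zeros elsewhere.

The indeterminates within one block are distinct: the indices $i$ and $\delta+w(m)$ determine $m$, and then $m'/m$ determines $m'$. Hence no cancellation occurs when we expand the maximal minor of the block on the rows $\sigma(U)$. The term given by $\sigma$ is nonzero, so this minor is a nonzero polynomial. Now choose complex values of the indeterminates at which these $N$ minors, one from each block, are all nonzero.
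\end{proof}

\section{Hilbert functions of monomial subideals}\label{sec-hilbert}

From now on $\mu\geq\mu(Z)$, and $r,d,p,q,A,B$ are as in the introduction. In this section, we verify the hypothesis of Proposition \ref{prop-matching}.

\begin{proposition}\label{prop-hall}
Every monomial ideal $J\subset I$ satisfies $\dim J_A\leq\dim J_B$. Equivalently,
\begin{equation}\label{eq-hall}
r\dim J_d\leq p\,(\dim J_d-\dim J_{d-1})+q\,(\dim J_{d+1}-\dim J_d).
\end{equation}
\end{proposition}

We need one lemma for each side of \eqref{eq-hall}. The first is where the assumption $\mu\geq\mu(Z)$ enters.

\begin{lemma}\label{lem-diagram}
There is a largest integer $d$ with $g(d+1)\leq0$. It has the following properties.
\begin{enumerate}
\item Every box has degree at most $d-1$. In particular, $d\geq1$.
\item If $a,b\geq0$ and $a+b\leq d$, then $g(a+b)\leq n_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
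Call $(a,b)$ \emph{inner} if $0\leq a\leq h_1$, $0\leq b\leq v_1$, and $D$ contains all $ab$ lattice points of $[0,a)\times[0,b)$. For an inner point, inclusion--exclusion gives $n_{a,b}=n_{a,0}+n_{0,b}+ab-n$. We also have $g(a+b)=g(a)+g(b)+ab-n$. Subtracting and using \eqref{eq-slopes}, we find
\begin{equation}\label{eq-inner}
g(a+b)-n_{a,b}=(g(a)-n_{a,0})+(g(b)-n_{0,b})\leq0.
\end{equation}

Let $(a,b)$ be a box of maximal degree. Then $(a+1,b+1)$ is inner and $n_{a+1,b+1}=0$, so $g(a+b+2)\leq0$. As $g(s)>0$ for large $s$, the integer $d$ exists and (1) holds.

Every box is inner, so (2) holds for $(a,b)\in D$. If $(a,b)\notin D$, then $x^ay^b$ is divisible by a minimal generator $x^{a'}y^{b'}$ of $I$. The point $(a',b')$ is inner, so $g(a'+b')\leq n_{a',b'}=0$ by \eqref{eq-inner}. Since $g$ is convex and $a'+b'\leq a+b\leq d+1$, we conclude that $g(a+b)\leq0=n_{a,b}$.
\end{proof}

Call two monomials of degree $d$ \emph{adjacent} if they have a common multiple of degree $d+1$. This makes any set of monomials of degree $d$ into a graph.

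\begin{lemma}\label{lem-growth}
Let $X$ be a nonempty connected set of monomials of degree $d$, and suppose that their greatest common divisor $u$ has degree $s$. If $J$ is a homogeneous ideal containing $X$, then
$$\dim J_e-\dim J_{e-1}\geq e+1-s\qquad\text{for all }e\geq d.$$
\end{lemma}

\begin{proof}
Let $R=S/(x+y+z)$, a polynomial ring in two variables. The images of $x,y,z$ are pairwise nonproportional linear forms, so one monomial divides another in $R$ only if it does so in $S$.

List $X$ as $m_1,m_2,\ldots$ so that each monomial after the first is adjacent to an earlier one, and put $u_i=\gcd(m_1,\ldots,m_i)$. Adjacency shows that $u_i$ divides the product of $m_{i+1}$ and a variable, so $\deg u_{i+1}\geq\deg u_i-1$. The degree of $u_i$ therefore drops exactly $d-s$ times. At each drop, $u_i$ divides $m_1,\ldots,m_i$ but not $m_{i+1}$, so $m_{i+1}$ lies outside the span of $m_1,\ldots,m_i$ in $R$. Counting $m_1$ as well, we obtain $d+1-s$ independent elements of $uR_{d-s}$, and these form a basis of that space.

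It follows that the image of $J_e\to R_e$ contains $uR_{e-s}$ for all $e\geq d$. This space has dimension $e+1-s$, and the kernel of the map contains $(x+y+z)J_{e-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hall}]
We first reduce to the connected case. Let $X_1,\ldots,X_t$ be the connected components of the set of monomials in $J_d$. The three multiples of degree $d$ of a monomial in $J_{d-1}$ are pairwise adjacent, so they lie in a single component. Let $J^{(i)}$ be the ideal generated by $X_i$ and by the monomials in $J_{d-1}$ that divide a member of $X_i$. Then $X_i$ is a basis of $J^{(i)}_d$, and
$$J_{d-1}=\bigoplus_iJ^{(i)}_{d-1},\qquad J_d=\bigoplus_iJ^{(i)}_d,\qquad J_{d+1}\supset\bigoplus_iJ^{(i)}_{d+1}.$$
Since $q\geq0$, it suffices to prove \eqref{eq-hall} for each $J^{(i)}$.

So assume that the monomials in $J_d$ form a nonempty connected set $X$. Let $x^ay^bz^c$ be their greatest common divisor, and put $s=a+b+c\leq d$. The generators of $I$ do not involve $z$. Hence multiplication by $(x/z)^c$ maps $X$ injectively into the set of monomials in $I_d$ divisible by $x^{a+c}y^b$. Counting this set with the two parts of Lemma \ref{lem-diagram} gives
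$$\dim J_d\leq\binom{d+2-s}{2}-n_{a+c,b}\leq\binom{d+2-s}{2}-g(s).$$
Next, we have an identity of polynomials in $s$,
\begin{equation}\label{eq-identity}
r\binom{d+2-s}{2}-r\,g(s)=p\,(d+1-s)+q\,(d+2-s),
\end{equation}
because both sides have degree at most one and they agree at $s=d+1$ and $s=d+2$. Therefore $r\dim J_d\leq p\,(d+1-s)+q\,(d+2-s)$, and \eqref{eq-hall} follows from Lemma \ref{lem-growth} with $e=d$ and $e=d+1$.
\end{proof}

\section{Interpolation for monomial schemes}\label{sec-interpolate}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-kernel}]
By Proposition \ref{prop-lower}, only Theorem \ref{thm-kernel} remains. Let $\Phi:A^N\to B^N$ be general. The bundle $A^*\te B$ is globally generated by \eqref{eq-AB}, and $\rk A^N-\rk B^N=rN\geq2$. By \S\ref{ss-bundles}, we have an exact sequence of vector bundles
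\begin{equation}\label{eq-E}
0\to E\to A^N\xrightarrow{\ \Phi\ }B^N\to0
\end{equation}
with $\rk E=rN$. Since $p+q=r(g(d+2)-g(d+1))=r(d-\mu)$, we get
$$c_1(E)=N(rd-p-q)=rN\mu.$$
Setting $s=0$ in \eqref{eq-identity} gives
$$\chi(E)=N\left(r\binom{d+2}{2}-p\,(d+1)-q\,(d+2)\right)=rNn.$$
Thus $E$ has slope $\mu$ and $\chi(E\te\cI_Z)=0$.

The sequence \eqref{eq-E} stays exact after tensoring with $\cI_Z$. The group $H^0(E\te\cI_Z)$ is the kernel of $I_A^{\oplus N}\to I_B^{\oplus N}$, which is zero by Propositions \ref{prop-matching} and \ref{prop-hall}. By Lemma \ref{lem-diagram}(1) and \eqref{eq-regular}, we have $H^1(B\te\cI_Z)=H^2(A\te\cI_Z)=0$, so $H^2(E\te\cI_Z)=0$. As the Euler characteristic is zero, $H^1(E\te\cI_Z)$ vanishes too.
\end{proof}

A torsion-free sheaf $F$ on $\PP^2$ is \emph{prioritary} if $\Ext^2(F,F(-1))=0$. For the corollary we use, as \cite{CH} does, the theorem of Hirschowitz and Laszlo \cite{HL} that the stack of prioritary sheaves with a fixed Chern character is irreducible when it is nonempty.

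\begin{proof}[Proof of Corollary \ref{cor-general}]
From $g(d+1)\leq0<n$ we get $d+1<2\mu+3$. Hence $N\geq(d+1)^2$, and the bundle $E$ in \eqref{eq-E} has character $\zeta$ and satisfies interpolation for $Z$. We have $\Ext^1(A,B(-1))=0$ because line bundles on $\PP^2$ have no $H^1$. We have $\Ext^2(A,A(-1))=0$ because the summands of $A^*\te A(-1)$ have degree at least $-2$. By \eqref{eq-E}, the group $\Ext^2(A^N,E(-1))$ vanishes, and so does its quotient $\Ext^2(E,E(-1))$. Thus $E$ is prioritary.

The vector bundles satisfying interpolation for $Z$ therefore form a nonempty open substack of the irreducible stack of prioritary sheaves of character $\zeta$. Stable and semistable sheaves are prioritary by Serre duality, and they also form open substacks. Any two nonempty open substacks have dense intersection, which completes the proof.
\end{proof}

\end{document}
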